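\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\setenumerate{itemsep=4pt,label=(\alph*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\Da}{\mathsf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\multi}[1]{\llbracket #1 \rrbracket}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\begin{document}
\title[Length multisets determine the class group]{Factorization length distribution for Krull monoids: length multisets determine the class group}
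\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ideal class group of a number field is determined by the factorization length multisets of its integers, that is, by their sets of lengths counted with multiplicity. Likewise, the length multisets of zero-sum sequences determine a finite abelian group, apart from two classical pairs of exceptions. This solves the Characterization Problem of factorization theory, in its version with multiplicities, for all finite abelian groups. The proofs draw on integer programming, on forests that arise in invariant theory, and on the knots of limiting length distributions. We also show that a single length multiset can certify the presence of a prescribed subgroup of the class group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $\NN=\{0,1,2,\ldots\}$ and $C_n$ is the cyclic group of order $n$. Fix a finite abelian group $G$, written additively, and a set $P$ whose members we call \emph{primes}. Assign to each $p\in P$ a \emph{class} $[p]\in G$, and extend this assignment to a homomorphism on the free commutative monoid $\mathcal{F}(P)$. We call
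\begin{equation*}
H=\{a\in\mathcal{F}(P):[a]=0\}
\end{equation*}
a \emph{Krull monoid over $G$}. Modulo units, every Krull monoid with class group $G$ has this form \cite[Ch.~2]{GHK}. Two examples matter most. If $P$ is the set of nonzero prime ideals in the ring of integers $\mathcal{O}_K$ of a number field and $G$ is the ideal class group, then $H$ is the monoid of nonzero principal ideals, and each class contains infinitely many primes. If $P=G$ and $[g]=g$, then $H$ is the monoid $\B(G)$ of \emph{zero-sum sequences}, and each class contains exactly one prime.

An \emph{atom} is an irreducible element of $H$. A \emph{factorization} of $a\in H$ is an unordered expression of $a$ as a product of atoms, recorded by its vector $z$ of exponents. Its \emph{length} $\|z\|$ is the sum of these exponents. The \emph{length multiset} $\Le\multi{a}$ lists $\|z\|$ once for every factorization $z$ of $a$, and the underlying set $\Le(a)$ is the \emph{set of lengths}. We write
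\begin{equation*}
\M(H)=\{\Le\multi{a}:a\in H\}
\qquad\text{and}\qquad
\mathcal{L}(H)=\{\Le(a):a\in H\}.
\end{equation*}
These are plain sets: they do not record which element produces which lengths.

Carlitz showed that all sets of lengths in $\mathcal{O}_K$ are singletons exactly when the class number is at most two \cite{Carlitz}, and Narkiewicz asked for arithmetical descriptions of the class group in general \cite[Problem~32]{Narkiewicz}. The full system of sets of factorizations is known to determine the group \cite[Sects.~7.1--7.2]{GHK}, but it retains the atoms themselves. The \emph{Characterization Problem} asks whether lengths alone suffice. The standing conjecture is that $\mathcal{L}(\B(G))$ determines $G$, except for the pairs $\{C_1,C_2\}$ and $\{C_3,C_2^2\}$ \cite[Problem~C]{GZsurvey}. It has been confirmed for groups of rank at most two \cite{GS} and, very recently, for all groups $C_n^r$ \cite{Zhong}. The latter paper surveys the known cases. The general case is open.

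Length multisets have been studied in depth for numerical semigroups. Garcia, Omar, O'Neill, and Yih \cite{GOOY}, extending \cite{GOY}, proved that the normalized length multisets of $\langle n_1,\ldots,n_k\rangle$ converge to a B-spline with knots $1/n_1,\ldots,1/n_k$. Error bounds appear in \cite{GU}. In particular, the distribution of lengths remembers the generators. Our main result says that in the classical setting of factorization theory it remembers the class group.

\begin{Theorem}\label{Theorem:Main}
Let $G$ and $G'$ be finite abelian groups.
\begin{enumerate}
\item Let $H$ and $H'$ be Krull monoids over $G$ and $G'$ with infinitely many primes in each class. Then $\M(H)=\M(H')$ if and only if $G\cong G'$. In particular, two rings of integers have the same length multisets if and only if their class groups are isomorphic.
\item $\M(\B(G))=\M(\B(G'))$ if and only if $G\cong G'$, or the two groups are $C_1$ and $C_2$, or they are $C_3$ and $C_2^2$.
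\end{enumerate}
\end{Theorem}

Unlike $\mathcal{L}(H)$, the system $\M(H)$ depends on the number of primes in each class, so the two parts need separate arguments. Theorem~\ref{Theorem:Main} does not settle the conjecture for sets of lengths, since it uses multiplicities. In exchange it covers every finite abelian group, and for number fields it has no exceptions. Finiteness cannot be dropped: by a theorem of Kainrath \cite{Kainrath}, the class groups $\ZZ$ and $\ZZ^2$, with primes in all classes, both realize every nonempty finite multiset of integers that are at least $2$.

Theorem~\ref{Theorem:Main} rests on three further results. The first, proved in Section~\ref{Section:Subgroup}, detects a subgroup with one multiset.

\begin{Theorem}\label{Theorem:Subgroup}
Let $A$ be a finite direct sum of cyclic groups, each of order at least $3$, and let $h\geq|A|$. There are a finite multiset $X$ and an integer $\Omega$ such that the following hold for every Krull monoid $H$ over a group $G$ with $|G|\leq h$.
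\begin{enumerate}
\item If $X\in\M(H)$, then $A$ embeds in $G$.
\item If $A$ embeds in $G$ and each class contains at least $\Omega$ primes, then $X\in\M(H)$.
\end{enumerate}
\end{Theorem}

The second requires some notation. Write
\begin{equation}\label{eq:Decomposition}
G\cong C_2^t\oplus C_{q_1}\oplus\cdots\oplus C_{q_r},
\end{equation}
in which the $q_i\geq3$ are prime powers. The $q_i$ and the $t$ copies of $2$ are the \emph{elementary divisors} of $G$. Let $Q(G)$ be the multiset consisting of $q_1,\ldots,q_r$ and $\lfloor t/2\rfloor$ additional copies of $3$. If $t$ is even, let $Q^*(G)=Q(G)$. If $t$ is odd, obtain $Q^*(G)$ from $Q(G)$ by the first of these rules that applies:
\begin{enumerate}[label=(\roman*)]
\item if some $q_i$ equals $3$, change one $3$ to $6$;
\item if $t\geq3$, change one $3$ to $4$;
\item if some $q_i$ is odd, double one copy of the smallest odd $q_i$;
\item change nothing.
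\end{enumerate}

\begin{Theorem}\label{Theorem:Divisors}
Let $H$ and $H'$ be Krull monoids over $G$ and $G'$ with at least one prime in each class. If $\M(H)=\M(H')$, then $Q^*(G)=Q^*(G')$. In particular, $G$ and $G'$ have the same elementary divisors greater than $4$, with the same multiplicities.
\end{Theorem}

The proof is in Section~\ref{Section:Divisors}. The third result, proved in Section~\ref{Section:Order}, nearly recovers the order of the group. It is here that limiting length distributions enter.

\begin{Theorem}\label{Theorem:Order}
If $\M(\B(G))\subseteq\M(\B(G'))$, then $|G|-\log_2|G|\leq|G'|$.
\end{Theorem}

Section~\ref{Section:Examples} illustrates these results, and Section~\ref{Section:Top} develops the tool behind Theorems~\ref{Theorem:Subgroup} and~\ref{Theorem:Divisors}. We deduce Theorem~\ref{Theorem:Main} in Section~\ref{Section:Main} and list some open questions in Section~\ref{Section:End}.

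%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and Examples}\label{Section:Examples}

\subsection{Number fields of odd class number}
Suppose that $K$ has odd class number $h$ and class group $A$. Theorem~\ref{Theorem:Subgroup} provides one element of $\mathcal{O}_K$ whose length multiset occurs in another field of class number $h$ if and only if that field has class group $A$. Taking $h$ larger, we also see that $\M(\mathcal{O}_K)\subseteq\M(\mathcal{O}_L)$ if and only if the class group of $K$ embeds in that of $L$. Here $L$ is an arbitrary number field.

\subsection{Two pairs of groups}
The first example separates two fields that sets of lengths cannot.

\begin{Example}
The fields $\QQ(\sqrt{-23})$ and $\QQ(\sqrt{-21})$ have class groups $C_3$ and $C_2^2$, so their integers have the same sets of lengths. In the first field, take distinct primes $p_1,\ldots,p_5$ in a nonzero class and $q$ in the opposite class. Then $p_1\cdots p_5q^5$ has one factorization of length $5$ and $\binom53=10$ of length $4$.

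Suppose that an element of the second field has this multiset. After we discard primes of class zero, each atom is a pair of primes from one class or a triple with one prime from each nonzero class. Let the three classes contribute $m_1\leq m_2\leq m_3$ prime factors. There are exactly two lengths, so $m_1\in\{2,3\}$. If $m_1=3$, the longest factorization contains one triple. Its uniqueness forces each class to contribute a power of one prime, and then both multiplicities are $1$. If $m_1=2$, uniqueness forces each contribution to have the form $p^m$ or $p^{m-1}p'$. A shortest factorization is then determined by its two triples, for which there are at most $3\cdot3=9$ choices. Thus the multiset does not occur.
\end{Example}

\begin{Example}
The groups $G=C_2^3\oplus C_8$ and $G'=C_4\oplus C_8$ have $Q^*(G)=Q^*(G')=\{4,8\}$, so Theorem~\ref{Theorem:Divisors} does not separate them. Theorem~\ref{Theorem:Order} separates $\B(G)$ from $\B(G')$, since $64-6>32$. For rings of integers, Theorem~\ref{Theorem:Subgroup} with $A=G'$ does so, since $G'$ does not embed in $G$.
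\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The top of a length multiset}\label{Section:Top}

We show that the largest entries of $\Le\multi{a}$ bound the number of primes dividing $a$ (Subsection~\ref{Subsection:Many}) and count the atoms built from its primes of high multiplicity (Subsection~\ref{Subsection:Scales}). This lets us transfer structure between two elements with the same multiset (Subsection~\ref{Subsection:Transfer}).

Let $v_p(a)$ be the exponent of $p$ in $a$. An atom has at most $|G|$ prime factors, counted with multiplicity, by the pigeonhole principle. The atoms $p^{\ord[p]}$ are \emph{pure}, and all other atoms are \emph{mixed}. An element is \emph{on} $F\subseteq P$ if all of its prime factors lie in $F$. For finite $F$, let
\begin{equation*}
c(F)=\text{the number of mixed atoms on $F$}.
\end{equation*}
A prime of class zero is \emph{principal}. For $a\in H$, define
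\begin{align*}
N_a(J)&=|\{\ell\in\Le\multi{a}:\ell\geq\max\Le(a)-J\}|,\\
F_J(a)&=\{p\in P:\text{$p$ is nonprincipal and $v_p(a)\geq J$}\}.
\end{align*}
Thus $N_a(0)=1$ means that $a$ has a unique longest factorization. A principal prime is an atom that occurs equally often in every factorization of $a$, so deleting it changes neither $N_a$ nor $F_J(a)$.

\subsection{Many primes in one class}\label{Subsection:Many}

\begin{Lemma}\label{Lemma:Many}
Let $|G|\leq h$. If $\omega$ distinct primes of class $g\neq0$ divide $a\in H$, then $\omega<h^2N_a(\ord g-2)$. Hence $a$ has fewer than $h^3N_a(h)$ nonprincipal prime divisors.
\end{Lemma}

\begin{proof}
Fix a longest factorization $z$. Among its atoms choose a minimal family $u_1,\ldots,u_m$ such that each of the $\omega$ primes divides some $u_i$. Then $m\geq\omega/h$. By minimality, each $u_i$ has a prime factor $p_i$ of class $g$ that divides no other $u_j$.

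Let $o=\ord g$ and let $I\subseteq\{1,\ldots,m\}$ have $o$ elements. The atom $v=\prod_{i\in I}p_i$ divides $\prod_{i\in I}u_i$, and the quotient is not $1$ because $g\neq0$. Replace these $o$ atoms by $v$ and a factorization of the quotient. This gives a factorization $z_I$ of $a$ with $\|z_I\|\geq\|z\|-(o-2)$. Since $v$ is none of the $u_i$, we have $z_I\neq z$. So some atom occurs less often in $z_I$ than in $z$, and any such atom is a $u_i$ with $i\in I$. Disjoint sets $I$ therefore give different factorizations, and $N_a(o-2)\geq1+\lfloor m/o\rfloor>\omega/h^2$.
\end{proof}

\subsection{Growth between scales}\label{Subsection:Scales}
The upper bound in the next lemma uses the sign-compatible decompositions familiar from integer programming \cite{Graver}.

\begin{Lemma}\label{Lemma:Scales}
For all positive integers $h$ and $K$ there is a positive integer $C$ with the following property. Suppose that $|G|\leq h$, that $a\in H$ has at most $K$ nonprincipal prime divisors, and that $N_a(0)=1$. Let $2\leq R<J$ be integers such that no nonprincipal prime satisfies $R<v_p(a)<J$. Then, with $c=c(F_J(a))$,
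\begin{equation*}
C^{-1}J^c\,\leq\,N_a(J)\,\leq\,R^CJ^c.
\end{equation*}
\end{Lemma}

\begin{proof}
Delete the principal primes from $a$. At most $M=(K+1)^h$ atoms are on its set of prime divisors. Let $z^*$ be the longest factorization and let $F=F_J(a)$.

For the lower bound we may assume that $c\geq1$. Let $\tau=\lfloor J/K\rfloor$. For each $p\in F$, select at most $\tau$ of the factors in $z^*$ whose product is divisible by $p^\tau$. Together the selected factors number at most $J$. If $b$ is their product, then each factorization of $b$ extends to a factorization of $a$ of length at least $\|z^*\|-J$. Let $n=|G|$. The element $b_0=\prod_{p\in F}p^{n\lfloor\tau/n\rfloor}$ divides $b$, so $N_a(J)$ is at least the number of factorizations of $b_0$. Let $u_1,\ldots,u_c$ be the mixed atoms on $F$. Whenever $0\leq k_i\leq\tau/(nhc)$ for all $i$, the product $\prod_iu_i^{nk_i}$ divides $b_0$ and the quotient is a product of pure atoms. Hence
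\begin{equation*}
N_a(J)\geq\Big(\Big\lfloor\frac{J}{Knhc}\Big\rfloor+1\Big)^c\geq\frac{J^c}{(Kh^2M)^M}.
\end{equation*}

For the upper bound, consider the lattice of integer relations among the atoms on the prime divisors of $a$. Its intersection with each closed orthant is a finitely generated monoid, by Gordan's lemma. Up to relabeling, only finitely many lattices arise for given $h$ and $K$, so the entries of all these generators are bounded by some $C_1=C_1(h,K)$. Let $z$ be a factorization counted by $N_a(J)$, and write $z-z^*$ as a sum of nonzero generators $\gamma$ from its orthant. Each $z^*+\gamma$ lies coordinatewise between $z^*$ and $z$, so it is a factorization of $a$, and it is strictly shorter than $z^*$. There are therefore at most $J$ summands, and each entry of $z-z^*$ is at most $C_1J$ in absolute value.

A factorization of $a$ is determined by the exponents of its mixed atoms. A mixed atom on $F$ has at most $2C_1J+1$ possible exponents. Any other mixed atom has a prime factor $p$ with $v_p(a)\leq R$, so it has at most $R+1$. Thus $N_a(J)\leq(R+1)^M(2C_1J+1)^c$. Since $R\geq2$ and $c\leq M$, this is at most $R^CJ^c$ for a suitable $C$.
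\end{proof}

\subsection{A transfer principle}\label{Subsection:Transfer}

\begin{Proposition}\label{Proposition:Transfer}
For all positive integers $h$ and $B$ there is an integer $E\geq2$ with the following property. Let $a$ and $a'$ lie in Krull monoids over groups of order at most $h$. Suppose that $\Le\multi{a}=\Le\multi{a'}$, $N_a(0)=1$, and $N_a(h)\leq B$. For each integer $R\geq2$ there is an integer $J$ with $R<J\leq R^E$ such that
\begin{enumerate}
\item $c(F_J(a'))=c(F_J(a))$;
\item each $p\in F_J(a')$ divides an atom on $F_J(a')$ that occurs at least $h^2$ times in the longest factorization of $a'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{Lemma:Many}, both elements have at most $K=h^3B$ nonprincipal prime divisors. Let $M=(K+1)^h$, and enlarge the constant $C$ of Lemma~\ref{Lemma:Scales} so that $2^C>h^3M$. Put $R_0=R$, $R_{j+1}=R_j^{2C}$, and $E=(2C)^{2K+1}$. One of the open intervals $(R_j,R_{j+1})$ with $0\leq j\leq2K$ contains none of the exponents of nonprincipal primes in $a$ or $a'$. Take $J=R_{j+1}$.

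If the two numbers in (a) differed, then Lemma~\ref{Lemma:Scales} and $N_a(J)=N_{a'}(J)$ would give $J\leq CR_j^C$. This is false, since $J\geq2^CR_j^C$. For (b), an atom that is divisible by $p$ and is not on $F_J(a')$ occurs at most $R_j$ times in any factorization of $a'$. If (b) failed for $p$, then $v_p(a')\leq hM\max\{R_j,h^2\}<J$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Subgroup}}\label{Section:Subgroup}

We build an element whose primes appear at widely separated scales (Subsection~\ref{Subsection:Star}), and then recover $A$ from any element with the same multiset (Subsection~\ref{Subsection:Recover}).

\subsection{The test element}\label{Subsection:Star}
If $A$ is trivial, take $X=\{0\}$. Otherwise write $A=\langle e_1\rangle\oplus\cdots\oplus\langle e_s\rangle$, in which $n_i=\ord e_i$ and $n_1\geq\cdots\geq n_s\geq3$. Choose integers $\Omega_s,\Omega_{s-1},\ldots,\Omega_1$, in this order, so large that the numbers $B_i=\binom{\Omega_i+n_i-1}{n_i}$ satisfy
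\begin{equation}\label{eq:Growth}
\Omega_i>h^3\Big(1+\sum_{j>i}B_j\Big)^h
\qquad\text{and}\qquad
\binom{\lceil\Omega_i/h\rceil}{o}>B_i\quad\text{for $n_i<o\leq h$}.
\end{equation}
This is possible because $B_i$ is a polynomial of degree $n_i$ in $\Omega_i$. Let $\Omega=\max_i\Omega_i$ and $m=\sum_i\Omega_i$. Take $E$ from Proposition~\ref{Proposition:Transfer} with $B=(1+\sum_iB_i)^h$, and define $\mu_{m+1}=2$ and $\mu_k=\mu_{k+1}^E$ for $1\leq k\leq m$.

Suppose that $A\subseteq G$ and that each class contains at least $\Omega$ primes. Choose distinct primes $p_1,\ldots,p_m$ such that the first $\Omega_1$ have class $e_1$, the next $\Omega_2$ have class $e_2$, and so on. Define $i(k)$ by $[p_k]=e_{i(k)}$, choose a prime $q_i$ of class $-e_i$ for each $i$, and put
\begin{equation*}
a=\prod_{k=1}^m(p_kq_{i(k)})^{\mu_k}.
\end{equation*}
The atoms on these primes are the $p_kq_{i(k)}$, the $q_i^{n_i}$, and the products of $n_i$ not necessarily distinct primes of class $e_i$. We call the last kind \emph{$i$-blocks}. There are $B_i$ of them.

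A factorization of $a$ is determined by its blocks. If it has $t_i$ $i$-blocks for each $i$, then it contains $q_i^{n_i}$ exactly $t_i$ times, and its length is $\sum_k\mu_k-\sum_it_i(n_i-2)$. In particular, $X=\Le\multi{a}$ does not depend on $H$, which proves (b). Moreover,
\begin{equation}\label{eq:StarTop}
N_a(0)=1,\qquad N_a(h)\leq B,\qquad\text{and}\qquad N_a(n_i-3)\leq\Big(1+\sum_{j>i}B_j\Big)^h.
\end{equation}
The last bound holds because a factorization counted there has at most $h$ blocks, and all are $j$-blocks with $n_j<n_i$.

If $\mu_{k+1}<J\leq\mu_k$, then $F_J(a)$ consists of $p_1,\ldots,p_k$ and some of the $q_i$, including $q_{i(1)},\ldots,q_{i(k)}$. Suppose that $k_i$ of $p_1,\ldots,p_k$ have class $e_i$. Among the $i$-blocks on $F_J(a)$, exactly $k_i$ are pure, and there are $k_i$ further mixed atoms of the form $pq_i$. So
\begin{equation}\label{eq:ck}
c(F_J(a))=c_k:=\sum_{i=1}^s\binom{k_i+n_i-1}{n_i}.
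\end{equation}
With $c_0=0$, the sequence $c_0,c_1,\ldots,c_m$ is strictly increasing.

\subsection{Recovering the subgroup}\label{Subsection:Recover}
Now let $H$ be any Krull monoid over a group $G$ with $|G|\leq h$, and suppose that $\Le\multi{a'}=X$ for some $a'\in H$. We compare $a'$ with the element $a$ constructed above over the group $A$ itself. Apply Proposition~\ref{Proposition:Transfer} with $R=\mu_{k+1}$ for $k=1,\ldots,m$. By \eqref{eq:ck}, we obtain sets
\begin{equation*}
\varnothing=F_0\subseteq F_1\subseteq\cdots\subseteq F_m
\end{equation*}
of nonprincipal prime divisors of $a'$ with $c(F_k)=c_k$. All of the inclusions are strict. Put $P_0=\varnothing$ and $P_i=F_{\Omega_1+\cdots+\Omega_i}$. Then $|P_i\setminus P_{i-1}|\geq\Omega_i$ and
\begin{equation}\label{eq:Increment}
c(P_i)-c(P_{i-1})=B_i.
\end{equation}
Choose a class $g_i\neq0$ that contains a set $S_i\subseteq P_i\setminus P_{i-1}$ of at least $\Omega_i/h$ primes.

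We claim that $o=\ord g_i$ equals $n_i$. Any $o$ distinct primes in $S_i$ form a mixed atom counted in \eqref{eq:Increment}, so the second condition in \eqref{eq:Growth} rules out $o>n_i$. If $o<n_i$, then Lemma~\ref{Lemma:Many} gives $\Omega_i/h<h^2N_{a'}(n_i-3)$. This contradicts \eqref{eq:StarTop} and the first condition in \eqref{eq:Growth}.

It remains to show that $g_1,\ldots,g_s$ are independent. If they are not, choose a nontrivial relation $\sum_l\kappa_lg_l=0$ with $0\leq\kappa_l<n_l$ and $\sum_l\kappa_l$ minimal. At least two coefficients are positive. Let $i$ be the largest index with $\kappa_i>0$ and let $j<i$ be another. By minimality, $\prod_l\pi_l^{\kappa_l}$ is a mixed atom for every choice of primes $\pi_l\in S_l$. It is on $P_i$ but not on $P_{i-1}$. Varying $\pi_j$ shows that $B_i\geq\Omega_j/h$, contrary to \eqref{eq:Growth}. Hence $\langle g_1,\ldots,g_s\rangle\cong A$. \qed

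%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Divisors}}\label{Section:Divisors}

With only one prime available in each class, we use a test element that gains exactly one mixed atom at each scale. We first describe all sets of primes with this property (Subsection~\ref{Subsection:Forest}). We then construct the test element (Subsection~\ref{Subsection:Test}), measure how much of the class group a competitor needs (Subsection~\ref{Subsection:Cost}), and compare the two (Subsection~\ref{Subsection:Compare}).

\subsection{Forests}\label{Subsection:Forest}
The forests below are those of Watanabe's classification of abelian quotient complete intersections \cite{Watanabe}; see also \cite{DHZ}. We prove the form that we need directly.

\begin{Lemma}\label{Lemma:Forest}
Let $\varnothing=F_0\subset F_1\subset\cdots\subset F_s$ be finite sets of nonprincipal primes with $c(F_i)=i$, and let $u_i$ be the mixed atom on $F_i$ that is not on $F_{i-1}$.
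\begin{enumerate}
\item The atoms on $F_s$ are the vertices of a rooted forest whose leaves are the pure atoms. Each $u_i$ has $k_i\geq2$ children, all on $F_i$, and their product is $u_i^{m_i}$ for an integer $m_i\geq2$.
\item Let $w_i$ be the product of the $m_j$ over all $j$ such that $u_j$ is $u_i$ or an ancestor of $u_i$. Then $\bigoplus_{i=1}^sC_{w_i}^{k_i-1}$ embeds in $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $p$ in a finite set $F$, let $e_p(F)$ be the least positive exponent of $p$ in an element of $H$ on $F$. It is attained by an atom. Multiplying a Laurent monomial of class zero by pure atoms clears any negative exponents. Hence the exponents of $p$ in Laurent monomials of class zero on $F$ are exactly the multiples of $e_p(F)$.

In a forest as in (a), the prime factors of a vertex are those of the leaves below it. The vertices divisible by $p$ form the path from the leaf $p^{\ord[p]}$ to its root, and the exponent of $p$ is divided by $m_j$ on passing up to $u_j$. So the least exponent occurs only at the root.

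(a) We induct on $s$. Write $u=u_s$, and call the primes in $F_s\setminus F_{s-1}$ \emph{new}. Some new prime $p$ divides $u$. The only atoms on $F_s$ divisible by such a $p$ are $u$ and $p^{\ord[p]}$, and $v_p(u)<\ord[p]$. Thus $v_p(u)=e_p(F_s)$, and $\ord[p]/v_p(u)$ is an integer greater than $1$. Choose $p$ so that this integer $m$ is least. The element $u^m/p^{\ord[p]}$ of $H$ is prime to $p$, so it factors without $u$. For every other new prime $p'\mid u$, it follows that $\ord[p']$ divides $mv_{p'}(u)$. By the choice of $m$ they are equal. Therefore
\begin{equation*}
u^m=b\prod_{\text{new }p\,\mid\,u}p^{\ord[p]},
\end{equation*}
in which $b\in H$ is on $F_{s-1}$.

Let $\pi$ be a prime factor of $b$ and let $e=e_\pi(F_{s-1})$. We claim that $v_\pi(b)=e$. Otherwise $v_\pi(b)\geq2e$, and so $v_\pi(u^{m-1})\geq2e(m-1)/m\geq e$. Choose a Laurent monomial $\gamma$ of class zero on $F_{s-1}$ with $v_\pi(\gamma)=-e$ and no other negative exponent. Then $u^{m-1}\gamma\in H$. The exponent of $p$ in this element is $(m-1)v_p(u)<\ord[p]$, so each of its factorizations contains $u$ exactly $m-1$ times. This gives $\gamma\in H$, which is absurd.

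By the claim, a factorization of $b$ consists of distinct roots of the forest for $F_{s-1}$. Make these roots, and the pure atoms of the new primes dividing $u$, the children of $u$. There are at least two children because $u$ is mixed. The remaining new pure atoms become isolated vertices.

(b) Let $e_p=e_p(F_s)$. For a vertex $x$, let $\mathbf{1}_x\in\ZZ^{F_s}$ be the indicator vector of its set of prime factors, and let $W_x$ be the product of the $m_j$ over its proper ancestors $u_j$. Then $v_p(x)=W_xe_p$ for each $p\mid x$. The atoms generate the group of Laurent monomials of class zero. So the kernel of the homomorphism $\ZZ^{F_s}\to G$ that sends the basis vector of $p$ to $e_p[p]$ is generated by the vectors $W_x\mathbf{1}_x$.

Mark one child of each $u_i$. Since $\mathbf{1}_{u_i}$ is the sum of the vectors of its children, the $\mathbf{1}_x$ with $x$ unmarked form a basis of $\ZZ^{F_s}$. Every child $x$ of $u_i$ has $W_x=w_i=m_iW_{u_i}$. Working down from the roots, we see that the generators $W_x\mathbf{1}_x$ with $x$ marked are redundant. Roots have $W_x=1$, so the image is isomorphic to $\bigoplus_iC_{w_i}^{k_i-1}$.
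\end{proof}

\subsection{The test element}\label{Subsection:Test}
Assume the hypotheses of Theorem~\ref{Theorem:Divisors} and let $h=\max\{|G|,|G'|\}$. Let $n_1\leq\cdots\leq n_s$ be the entries of $Q^*(G)$, and suppose that $s\geq1$. By the definition of $Q^*(G)$, the group $G$ contains a direct sum of $s$ subgroups, the $i$th of which is $C_{n_i}$ or, for $n_i\in\{3,4\}$, possibly $C_2^{n_i-1}$.

In the first case, let $x_i$ be a product of two primes whose classes are a generator and its negative, and put $d_i=n_i$. In the second case, let $x_i$ be a product of $n_i$ primes whose classes are the members of a basis and their sum, and put $d_i=2$. These configurations are standard. In both, $x_i$ is the only mixed atom on its primes, and $x_i^{d_i}$ is the product of their pure atoms. The two sides of this relation have lengths $2$ and $n_i$, in some order.

Take $E$ from Proposition~\ref{Proposition:Transfer} with $B=(h+1)^s$. Define $R_s=h$, $\mu_i=R_i^E$, and $R_{i-1}=d_i\mu_i$ for $i=s,\ldots,1$, and put $a=\prod_ix_i^{d_i\mu_i}$. For $0\leq j\leq h$, the multiplicity of $\max\Le(a)-j$ in $\Le\multi{a}$ is
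\begin{equation}\label{eq:TestTop}
\Big|\Big\{(t_1,\ldots,t_s)\in\NN^s:\sum_it_i(n_i-2)=j\Big\}\Big|.
\end{equation}
In particular, $N_a(0)=1$ and $N_a(h)\leq B$. If $R_i<J\leq R_i^E$, then $F_J(a)$ is the set of primes dividing $x_1\cdots x_i$, so $c(F_J(a))=i$.

Choose $a'\in H'$ with $\Le\multi{a'}=\Le\multi{a}$. Proposition~\ref{Proposition:Transfer}, applied with $R=R_1,\ldots,R_s$, yields sets $F_1\subset\cdots\subset F_s$ of prime divisors of $a'$ with $c(F_i)=i$. We use the notation of Lemma~\ref{Lemma:Forest} for the resulting forest, and we call the $u_i$ its \emph{nodes}. Put
\begin{equation*}
A_i=C_{w_i}^{k_i-1}\qquad\text{and}\qquad A=A_1\oplus\cdots\oplus A_s.
\end{equation*}
Then $A$ embeds in $G'$, and so $m_i\leq w_i\leq h$.

Call an atom \emph{active} if it occurs at least $h^2$ times in the longest factorization $z^*$ of $a'$. Call a node \emph{regular} if it is active or all of its children are active. If $u_i$ is active, we may replace $m_i$ copies of it in $z^*$ by its children, and the uniqueness of $z^*$ forces $m_i>k_i$. If all of its children are active, we may make the reverse replacement, which forces $k_i>m_i$. In either case define the \emph{size} of $u_i$ to be
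\begin{equation*}
n_i'=|m_i-k_i|+2\geq3.
\end{equation*}
The replacement shortens the factorization by $n_i'-2$ and uses at most $h$ copies of any atom, so we may make any $h$ such replacements simultaneously. The corresponding relations are linearly independent, since $u_i$ does not occur in the relation of $u_j$ for $j<i$. Thus, for $0\leq j\leq h$, the number \eqref{eq:TestTop} is at least
\begin{equation}\label{eq:OtherTop}
\Big|\Big\{(t_i)_{u_i\text{ regular}}:t_i\in\NN,\ \sum_it_i(n_i'-2)=j\Big\}\Big|.
\end{equation}

\subsection{The cost of a forest}\label{Subsection:Cost}
For $G$ as in \eqref{eq:Decomposition}, put $\val G=r+t/2$. Then $|Q^*(G)|=\lfloor\val G\rfloor$. If $r_q$ is the number of elementary divisors that are multiples of $q$, then
\begin{equation}\label{eq:Val}
\val G=\frac{r_2+r_4}{2}+\sum_{p\text{ an odd prime}}r_p.
\end{equation}
Recall that the elementary divisors of a subgroup can be matched injectively with those of the group so that each divides its partner. Hence $\val$ is monotone under inclusion, and it is clearly additive on direct sums.

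Define the \emph{cost} of $u_i$ to be $\val A_i=(k_i-1)\val C_{w_i}$. It is a multiple of $\frac12$. It is at least $1$, unless $u_i$ is a root with $m_i=k_i=2$, in which case it is $\frac12$. Such a root is not regular.

Suppose that $u_i$ is inactive and that the leaf $p^{\ord[p]}$ is a child of $u_i$. These are the only two atoms on $F_i$ divisible by $p$, so the leaf is active by Proposition~\ref{Proposition:Transfer}b. An irregular node therefore has an inactive child that is a node. Descending through inactive children, we reach a node $u_j$ that is not a root and whose children are all active. Then $k_j>m_j\geq2$ and $w_j\geq4$, so $u_j$ costs at least $2$. We have shown the following.
\begin{quote}
A tree with $\nu$ nodes costs at least $\nu$. If it has an irregular node, then it costs at least $\nu+\frac12$. Equality in the second bound requires that the root cost $\frac12$, that some regular node $u_j$ other than the root have $k_j=3$, $m_j=2$, and cost $2$, and that all other nodes cost $1$.
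\end{quote}
Consequently $s\leq\val A\leq\val G'$. So $|Q^*(G)|\leq|Q^*(G')|$, which also holds trivially if $s=0$. By symmetry, $Q^*(G)$ and $Q^*(G')$ both have $s$ entries. We may assume that $s\geq1$, and we have
\begin{equation}\label{eq:Tight}
s\leq\val A\leq\val G'\leq s+\tfrac12.
\end{equation}
If $\val A=s+\frac12$, then \eqref{eq:Val} shows that $A$ and $G'$ have the same $r_4$ and the same $r_p$ for every prime $p$. In that case the matching of elementary divisors is a bijection, and it matches the copies of $2$ with each other.

\subsection{Completion of the proof}\label{Subsection:Compare}
List multisets with $s$ entries in increasing order and compare them lexicographically. Exchanging $H$ and $H'$ at the outset if necessary, we assume that $Q^*(G)\geq Q^*(G')$. We must prove the reverse inequality.

First we show that every node is regular. Otherwise \eqref{eq:Tight} implies that $\val A=s+\frac12$, that exactly one tree has an irregular node, that this tree is as in the equality case above, and that all nodes of the other trees cost $1$. Let $G'$ have $t'$ elementary divisors equal to $2$ and $x'$ equal to $3$. Then $A$ has exactly $t'$ of the former and at least $x'$ of the latter. The root of the exceptional tree contributes one $2$. Its other nodes have $w_i$ even, $w_i\geq4$, and $\val C_{w_i}=1$, so they contribute neither a $2$ nor a $3$. The remaining $2$s and $3$s thus come from regular nodes with $A_i=C_2^2$ or $A_i=C_3$, all of which have size $3$. The node $u_j$ also has size $3$. Taking $j=1$ in \eqref{eq:TestTop} and \eqref{eq:OtherTop}, we find that $Q^*(G)$ has at least $(t'-1)/2+x'+1$ entries equal to $3$. But $Q^*(G')$ has at most $(t'-1)/2+x'$ such entries, which contradicts $Q^*(G)\geq Q^*(G')$.

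Let $Q'$ be the multiset of the $s$ sizes. Then
\begin{equation}\label{eq:Lex}
Q^*(G)\leq Q'.
\end{equation}
Indeed, suppose that the lists first differ in a position where $Q'$ has the smaller entry $n'$. Then $j=n'-2$ is at most $h$, and \eqref{eq:OtherTop} exceeds \eqref{eq:TestTop}.

By \eqref{eq:Tight}, all nodes cost $1$, except perhaps one that costs $\frac32$. A node with $m_i>k_i$ has $w_i\geq3$, so it has $k_i=2$ and size $m_i\leq w_i$. A node with $k_i>m_i$ has $k_i\geq3$, so it has $w_i=m_i=2$ and size $k_i$. The possibilities are therefore these:
\begin{equation*}
\begin{array}{c|l|c}
\text{cost}&A_i&\text{size}\\ \hline
1&C_q,\ q\geq3\text{ a prime power}&\leq q\\
1&C_2^2&3\\
3/2&C_{2q},\ q\text{ an odd prime power}&\leq2q\\
3/2&C_2^3&4
\end{array}
\end{equation*}

If all nodes cost $1$, then $Q'\leq Q(A)$ entrywise. Also $Q(A)\leq Q(G')$ entrywise. This is because both lists have $s$ entries, all at least $3$, and for each $n\geq4$ the group $G'$ has at least as many elementary divisors $\geq n$ as $A$ does. Hence $Q'\leq Q(G')\leq Q^*(G')$.

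If one node costs $\frac32$, then $t'$ is odd and we have the bijection described after \eqref{eq:Tight}. It shows that $Q'$ is entrywise at most a list obtained from $Q(G')$ by one of two operations: doubling one odd elementary divisor or, if $t'\geq3$, changing one $3$ to $4$. The lexicographically largest such list arises by raising the smallest eligible entry as far as possible. By rules (i)--(iii), that list is $Q^*(G')$.

In both cases \eqref{eq:Lex} gives $Q^*(G)\leq Q^*(G')$, as required. For the last assertion of the theorem, note that an entry of $Q^*(G)$ that is not a prime power has the form $2q$ and came from the elementary divisor $q$. After it is halved, the entries greater than $4$ are exactly the elementary divisors greater than $4$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Order}}\label{Section:Order}

We show that the length multisets of $\B(G)$ depend on nearly $|G|$ independent parameters. We locate the knots of the limiting length distributions (Subsection~\ref{Subsection:Knots}), show that they move independently (Subsection~\ref{Subsection:Move}), and count multisets (Subsection~\ref{Subsection:Count}). We may assume that $G$ is nontrivial.

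\subsection{The knots}\label{Subsection:Knots}
List the nonzero elements of $G$ as $g_1,\ldots,g_K$, in which $K=|G|-1$. Identify a sequence $U$ over these elements with the vector whose $j$th coordinate is $U_j=v_{g_j}(U)/\ord g_j$. The pure atoms become the standard basis vectors. Write $|x|$ for the sum of the coordinates of $x$, and let $\A_k$ be the set of atoms whose last nonzero coordinate is the $k$th. For $x\in\RR_{>0}^k$ and $\sigma>0$, define
\begin{equation*}
T_k(x,\sigma)=\int\exp\Big(-\sigma\Big(|x|+\sum_Uz_U(1-|U|)\Big)\Big)\,dz.
\end{equation*}
Here $U$ runs over the mixed atoms in $\A_1\cup\cdots\cup\A_k$, and we integrate over the polytope on which $z_U\geq0$ and $\sum_Uz_UU\leq x$ coordinatewise. If there are no such atoms, the integral is the value of the integrand. Up to normalization, $T_k$ is the Laplace transform of a limiting length distribution, the analogue of the B-spline in \cite{GOOY}. Expansions like the next one are standard for multivariate truncated powers \cite{DP}. What we need is that no term cancels.

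\begin{Lemma}\label{Lemma:Knots}
Let $Y_k$ be the finite set of $y\in\RR^k$ such that for each $j\leq k$ some $U\in\A_j$ has $y\cdot U=1$. For $x$ in some nonempty open subset of $\RR_{>0}^k$ and all $\sigma>0$,
\begin{equation*}
T_k(x,\sigma)=\sum_{y\in Y_k}e^{-\sigma y\cdot x}f_y(x,\sigma),
\end{equation*}
in which each $f_y$ is a nonzero polynomial in $x$ and $1/\sigma$.
\end{Lemma}

\begin{proof}
We induct on $k$, starting from $T_1=e^{-\sigma x_1}$. Write $x=(x',x_k)$ and $U=(U',U_k)$. By Fubini's theorem,
\begin{equation*}
T_k(x,\sigma)=\int\exp\Big(-\sigma\Big(x_k+\sum_Uz_U(1-U_k)\Big)\Big)\,T_{k-1}\Big(x'-\sum_Uz_UU',\sigma\Big)\,dz.
\end{equation*}
Now $U$ runs over the mixed atoms in $\A_k$, and the domain is given by $z_U\geq0$ and $\sum_Uz_UU_k\leq x_k$. If $x'$ lies in a suitable ball and $x_k$ is small, then the argument of $T_{k-1}$ stays in the open set provided by the inductive hypothesis.

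Substitute a single term $e^{-\sigma y\cdot x'}f_y(x',\sigma)$ for $T_{k-1}$. The resulting integral makes sense for all $x_k>0$, and we take its Laplace transform in $x_k$, with variable $\lambda$. If we regard $x_k-\sum_Uz_UU_k$ as the variable attached to the pure atom in $\A_k$, then for large $\lambda$ the transform is
\begin{equation*}
e^{-\sigma y\cdot x'}\int_{\RR_{\geq0}^{\A_k}}f_y\Big(x'-\sum_Uz_UU',\sigma\Big)\prod_{U\in\A_k}e^{-z_UU_k(\lambda+\sigma\eta_U)}\,dz,
\qquad\eta_U=\frac{1-y\cdot U'}{U_k}.
\end{equation*}
The integral equals
\begin{equation}\label{eq:Leading}
f_y(x',\sigma)\prod_{U\in\A_k}\frac{1}{U_k(\lambda+\sigma\eta_U)}
\end{equation}
plus terms of lower degree in $x'$. Each of these is a polynomial in $x'$ and $1/\sigma$ times a product of negative powers of the $\lambda+\sigma\eta_U$. By partial fractions, the inverse transform is a sum over the distinct values $\eta$ of $\eta_U$ of $e^{-\sigma\eta x_k}$ times a polynomial in $x$ and $1/\sigma$. Each $-\sigma\eta$ is a pole of \eqref{eq:Leading}, so the part of this polynomial of top degree in $x'$ is nonzero. The vectors $(y,\eta)$ obtained in this way are distinct and form $Y_k$.
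\end{proof}

\subsection{Independent parameters}\label{Subsection:Move}
Call $j$ \emph{visible} if some $U\in\A_j$ has $|U|\neq1$. We order $G\setminus\{0\}$ so that few indices are invisible. Write $G=\langle e_1\rangle\oplus\cdots\oplus\langle e_r\rangle$ with $n_i=\ord e_i\geq2$. List the $e_i$ first, then the $-e_i$ with $n_i\geq3$, and then the remaining elements.

The atom $e_i(-e_i)$ shows that the second group of indices is visible. For a remaining element $g$, write $-g=\sum_ic_ie_i$ with $0\leq c_i<n_i$, and consider the atom $U=g\prod_ie_i^{c_i}$. If some $c_i\notin\{0,n_i/2\}$, then replacing $e_i^{c_i}$ by $(-e_i)^{n_i-c_i}$ gives an atom with a different coordinate sum, so the index of $g$ is visible. Otherwise $g$ has order $2$, and $|U|=1$ only if $g=(n_i/2)e_i$ for an even $n_i\geq4$. Each summand $\langle e_i\rangle$ thus accounts for at most $\log_2n_i$ invisible indices.

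Let $V$ consist of the visible indices together with the invisible index $1$. Then
\begin{equation}\label{eq:V}
|V|\geq K-\log_2|G|+1=|G|-\log_2|G|.
\end{equation}
The set $Y_K$ contains the all-ones vector, obtained by choosing pure atoms throughout. For each visible $j$, it also contains a vector that differs from the all-ones vector in the $j$th coordinate only. So a vector $v$ that is supported on $V$ and orthogonal to $Y_K$ is zero.

Write $T=T_K$. Choose $x$ in the open set of Lemma~\ref{Lemma:Knots} so that the numbers $y\cdot x$ with $y\in Y_K$ are distinct, and so that in each $f_y$ the coefficient of the highest power of $\sigma$ does not vanish at $x$. Suppose that $v$ is supported on $V$ and that the directional derivative $\partial_vT(x,\sigma)$ is zero for all $\sigma>0$. Distinct exponentials are linearly independent over the Laurent polynomials in $\sigma$, so
\begin{equation*}
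\partial_vf_y(x,\sigma)=\sigma(y\cdot v)f_y(x,\sigma)\qquad\text{for all $y\in Y_K$}.
\end{equation*}
Comparing highest powers of $\sigma$ gives $y\cdot v=0$ for all $y$, and hence $v=0$.

The functions $\sigma\mapsto\partial_jT(x,\sigma)$ with $j\in V$ are therefore linearly independent. So there are $\sigma_1,\ldots,\sigma_{|V|}>0$ such that the map $\Phi(\xi)=(T(\xi,\sigma_i))_i$ has an invertible Jacobian matrix at $x$ with respect to the coordinates in $V$. Consequently, there are $\delta>0$ and a closed ball $D\subset\RR_{>0}^K$ centered at $x$ such that
\begin{equation}\label{eq:Expand}
\|\Phi(\xi)-\Phi(\xi')\|_2\geq\delta\|\xi-\xi'\|_2
\end{equation}
whenever $\xi,\xi'\in D$ agree outside $V$.

\subsection{Counting multisets}\label{Subsection:Count}
Each $b\in\NN^K$ represents an element of $\B(G)$. Its factorizations correspond to the vectors $z\geq0$ of exponents of mixed atoms such that $\sum_Uz_UU$ is integral and at most $b$. The length of such a factorization is $|b|+\sum_Uz_U(1-|U|)$. Let $c$ be the number of mixed atoms. The integrality condition defines a sublattice of $\ZZ^c$ of finite index $\iota$. Comparing a Riemann sum with its integral over a bounded convex set, we obtain
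\begin{equation*}
\frac{\iota}{n^c}\sum_{\ell\in\Le\multi{b}}e^{-\sigma_i\ell/n}=T\Big(\frac bn,\sigma_i\Big)+O\Big(\frac1n\Big)
\end{equation*}
as $n\to\infty$, uniformly for $b/n\in D$.

Fix $b_j=\lfloor nx_j\rfloor$ for $j\notin V$. For large $n$, the number of ways to choose the other coordinates so that $b/n\in D$ is at least a positive constant times $n^{|V|}$. If two choices $b$ and $b'$ have the same length multiset, then \eqref{eq:Expand} gives $\|b-b'\|_2=O(1)$. Thus the number of distinct multisets that arise is also at least a positive constant times $n^{|V|}$, and all of their entries are $O(n)$.

An element of $\B(G')$ with a factorization of length $O(n)$ has $O(n)$ prime factors, and there are only $O(n^{|G'|})$ such elements. Hence $|V|\leq|G'|$, and \eqref{eq:V} completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Main}

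After recalling three facts about the Davenport constant (Subsection~\ref{Subsection:Davenport}), we treat the two parts in turn.

\subsection{The Davenport constant}\label{Subsection:Davenport}
Let $\Da(G)$ be the largest number of terms in an atom of $\B(G)$.

First, if $G$ is nontrivial and each class contains a prime, then $\Da(G)$ is the largest length of an element that also has length $2$. Indeed, a product of two atoms that are not principal primes has at most $2\Da(G)$ prime factors, and every atom dividing it has at least two. The product of a longest atom and an atom with the opposite classes attains the bound. So $\M(H)$ determines $\Da(G)$ among nontrivial groups.

Second, a proper subgroup has a strictly smaller Davenport constant. A zero-sum free sequence over the subgroup remains zero-sum free when we append an element from outside it.

Third, Olson \cite{Olson} proved that $\Da(C_{n_1}\oplus\cdots\oplus C_{n_r})=1+\sum_i(n_i-1)$ if this is a $p$-group, or if $r\leq2$ and $n_1\mid n_r$.

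\subsection{Infinitely many primes in each class}
If $G\cong G'$, then $\M(H)=\M(H')$, because each element involves only finitely many primes. Conversely, suppose that $\M(H)=\M(H')$. Two distinct primes in the same nonzero class give rise to an element with more than one factorization. So if one group is trivial then both are, and we may assume that neither is.

Let $n_1,n_2,\ldots$ and $n_1',n_2',\ldots$ be the invariant factors of $G$ and $G'$, listed so that each is a multiple of the next and padded with $1$s. Apply Theorem~\ref{Theorem:Subgroup} with $A=\bigoplus_{n_i\geq3}C_{n_i}$ and $h=\max\{|G|,|G'|\}$. The multiset $X$ lies in $\M(H)=\M(H')$, so $A$ embeds in $G'$. Thus $n_i\mid n_i'$ whenever $n_i\geq3$. By symmetry, $G$ and $G'$ have the same invariant factors greater than $2$. Hence $G\cong A\oplus C_2^t$ and $G'\cong A\oplus C_2^{t'}$ for some $t$ and $t'$. One of these groups embeds in the other and $\Da(G)=\Da(G')$, so $G\cong G'$. This proves (a).

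\subsection{Zero-sum sequences}
The monoids $\B(C_1)$ and $\B(C_2)$ are factorial, so they have the same multisets. Each of $\B(C_3)$ and $\B(C_2^2)$ has one mixed atom, and its relations are generated by a single relation with sides of lengths $2$ and $3$. In both, the multisets are the intervals $\{y+2k,\ldots,y+3k\}$ with $y,k\in\NN$ and all multiplicities $1$. So the stated exceptions do occur.

Conversely, suppose that $\M(\B(G))=\M(\B(G'))$ and $G\not\cong G'$. If one group is trivial, then the other has Davenport constant at most $2$ and is $C_2$. Assume that neither is trivial. Then $\Da(G)=\Da(G')$, and $Q^*(G)=Q^*(G')$ by Theorem~\ref{Theorem:Divisors}.

Say that a group has \emph{type} $0$ if $t$ is even in \eqref{eq:Decomposition}, and otherwise let its type be the rule (i)--(iv) that applies. Type (i) is recognized by an entry $6$ in $Q^*$, and type (iii) by any other entry that is not a prime power. Within each of the types (ii), (iii), and (iv), the multiset $Q^*$ determines the group. Up to exchanging $G$ and $G'$, four cases remain.

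\begin{enumerate}[label=(\arabic*)]
\item \emph{$G$ has type \textup{(iv)} and $G'$ has type $0$.} Then $G\cong G'\oplus C_2$, so $\Da(G)>\Da(G')$, a contradiction.

\item \emph{$G$ has type \textup{(iv)} and $G'$ has type \textup{(ii)}.} Then $G\cong W\oplus C_2\oplus C_4$ and $G'\cong W\oplus C_2^3$ for a $2$-group $W$. Olson's formula gives $\Da(G)=\Da(G')+1$, a contradiction.

\item \emph{$G$ has type \textup{(ii)} and $G'$ has type $0$.} Suppose that $Q^*$ has $u$ entries equal to $3$, and let $\rho$ be the product of the other entries. Then $|G|=2\cdot4^u\rho\geq8$ and $|G'|\leq4^u\rho$. So $|G|-|G'|\geq|G|/2>\log_2|G|$, contrary to Theorem~\ref{Theorem:Order}.

\item \emph{Both groups have type $0$, or both have type \textup{(i)}.} Then $G\cong W\oplus C_2^{2y}$ and $G'\cong W\oplus C_3^y$ for some $W$ and some $y\geq1$. Theorem~\ref{Theorem:Order} gives
\begin{equation*}
(4^y-3^y)|W|\leq\log_2|W|+2y,
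\end{equation*}
which forces $y=1$ and $|W|\leq4$. For $W=C_2$, $C_3$, $C_4$, and $C_2^2$, the pair $(\Da(G),\Da(G'))$ is $(4,6)$, $(7,5)$, $(6,12)$, and $(5,7)$, respectively. Hence $W$ is trivial, and the groups are $C_2^2$ and $C_3$.
\end{enumerate}
This proves (b). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{Section:End}

Theorem~\ref{Theorem:Main} shows that a counterexample to the conjecture for sets of lengths would have to consist of two groups that multiplicities distinguish. Our arguments do not decide whether such a pair exists, since Lemmas~\ref{Lemma:Many} and~\ref{Lemma:Scales} depend on counting factorizations.

Theorem~\ref{Theorem:Divisors} allows any distribution of primes that meets every class, but it leaves the elementary divisors $2$, $3$, and $4$ partly undetermined. We have removed this ambiguity in the two classical settings. We do not know how to remove it when the number of primes varies from class to class, or whether Theorem~\ref{Theorem:Subgroup} extends to groups such as $C_2^s$ with $s\geq2$. It would also be interesting to know whether length multisets determine the Picard group of a nonmaximal order.

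Finally, our test elements are enormous, because their exponents must be widely separated. The first example of Section~\ref{Section:Examples} suggests that much smaller ones suffice. It is natural to ask for the least length at which two given class groups can be told apart.

\end{document}
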